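\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\title{\textbf{Quasilocal Energy, Komar Charge and Uniqueness for Static Black Holes in Nonlinear Electrodynamics}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In nonlinear electrodynamics, the relation between the Brown-York energy of a horizon, its Komar charge and the total energy is known for spherically symmetric black holes. We remove the assumption of spherical symmetry. For a class of theories we prove that every static, asymptotically flat black hole with a connected nondegenerate horizon is spherically symmetric, and hence obeys the relation. This extends Israel's uniqueness theorem. The class contains Born-Infeld theory with arbitrary charges and field strengths, and every smooth theory with a Maxwell limit below an explicit field strength. It also covers the regular black holes of Ay\'on-Beato, Garc\'{\i}a and Bronnikov. For every theory with a strictly convex energy density we obtain the relation as an inequality for the areal radius, saturated only by the spherical solutions.
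\end{abstract}

\section{Introduction}
\label{intro}

For a static spherical black hole one can compare the Brown-York quasilocal energy (QLE)~\cite{BY} of the horizon with its Komar charge $M_H$~\cite{Komar}. Bose and Dadhich~\cite{BD} found that $E(r_h)-E(\infty)=M_H$ for solutions such as that of Reissner and Nordstr\"om. Balart~\cite{Balart} showed that nonlinear electrodynamics adds a term,
\begin{equation}
E(r_h)-E(\infty)=M_H-\Delta,\qquad \Delta=\big[(r\,m(r))'\big]_{r_h}^{\infty},
\label{old}
\end{equation}
where $m(r)$ is the mass function. Balart and Pe\~na~\cite{BP} expressed $\Delta$ through the trace of the energy-momentum tensor, and showed that the dominant energy condition gives $\Delta\geq0$. The same trace corrects the Smarr formula~\cite{BF17,GS}. The derivations of Eq.~(\ref{old}) start from a spherically symmetric line element.

In Maxwell theory this is no restriction, since a static nondegenerate black hole has to be spherically symmetric~\cite{Israel,MuA}. The classical proofs use the special form of the Maxwell equations to show that the lapse is a function of the electric potential, and this step is not available in a nonlinear theory. With other nonlinear matter there are in fact static black holes without spherical symmetry~\cite{CCH}. For nonlinear electrodynamics there are theorems excluding solitons~\cite{BJS}, and detailed results within spherical symmetry~\cite{KST,RT}. We know of no analogue of Israel's theorem, even for Born-Infeld theory.

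Here we prove such a theorem, and so establish Eq.~(\ref{old}) for static black holes on which no spatial symmetry is imposed. We bound the mass from below and from above by the same function of the horizon area and the charges. The idea of deriving uniqueness from a Penrose inequality and its reverse goes back to Chru\'sciel and Simon~\cite{CS}, and a reverse inequality also appears in recent work on stationary black holes~\cite{HLLZ}. Our lower bound adapts an argument of Jang~\cite{Jang}, using the flow of Huisken and Ilmanen~\cite{HI}. The upper bound is the new step. It combines the isoperimetric inequality of Borghini and Fogagnolo~\cite{BoFo} with a symmetrization of the potential in the manner of P\'olya and Szeg\H{o}~\cite{PS} and Talenti~\cite{Talenti}.

Section~\ref{sec:2} fixes the setting and states the two theorems. Section~\ref{sec:3} derives three bounds, from which the theorems are deduced in Section~\ref{sec:4}. Particular theories are treated in Section~\ref{sec:5}, and Section~\ref{sec:6} discusses the scope of the results. The Appendix contains a proof of the isoperimetric inequality.

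\section{Quasilocal Energy and Komar Charge for Static Metrics}
\label{sec:2}

We use Gaussian units with $G=c=1$. By a \emph{static black hole} we mean a solution
\begin{equation}
ds^2=-N^2dt^2+\gamma_{ij}\,dx^idx^j
\end{equation}
of Einstein's equations on $\mathbb{R}\times\Sigma$, with time independent matter fields and the following properties.
\begin{itemize}
\item $(\Sigma,\gamma)$ is connected, oriented and complete. Its boundary $S_h$, the horizon, is compact and connected. All fields are smooth up to $S_h$.
\item $N>0$ in the interior. The horizon is totally geodesic, and on it $N=0$ and $|\nabla N|=\kappa$, a positive constant.
\item Outside a compact set $\Sigma$ consists of a single end where, for some $\epsilon>0$,
\[
\gamma_{ij}=\Big(1+\frac{2M}{|x|}\Big)\delta_{ij}+O_2(|x|^{-1-\epsilon}),\qquad
N=1-\frac{M}{|x|}+O_2(|x|^{-1-\epsilon}).
\]
\end{itemize}
For a closed surface $S$ we write $\nu$ for the outward unit normal, $k_{ab}$ for the extrinsic curvature and $k$ for its trace. Its areal radius $r$ is defined by $|S|=4\pi r^2$, and $r_h$ is that of $S_h$. The QLE and the Komar charge are
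\begin{equation}
E(S)=\frac{1}{8\pi}\oint_S(k_0-k)\,dA,\qquad M_H=\frac{1}{4\pi}\oint_{S_h}\partial_\nu N\,dA=\kappa r_h^2 ,
\end{equation}
where $k_0$ refers to an isometric embedding of $S$ in flat space. One has $E(\infty)=M$, and $E(S_h)=r_h$ if the horizon is round.

A theory of nonlinear electrodynamics is specified by its energy density $\rho=\mathcal{H}(\mathbf{D},\mathbf{B})/4\pi$, with $\mathbf{E}=\partial\mathcal{H}/\partial\mathbf{D}$ and $\mathbf{H}=\partial\mathcal{H}/\partial\mathbf{B}$. In a static metric the momentum density $\mathbf{D}\times\mathbf{B}/4\pi$ vanishes. By rotational invariance of $\mathcal{H}$, all four vectors are then parallel at each point to some unit vector $n$. We write
\begin{equation}
\bX=(\mathbf{D},\mathbf{B})=X\otimes n,\qquad \bY=(\mathbf{E},\mathbf{H})=Y\otimes n,\qquad X,Y\in\mathbb{R}^2 .
\end{equation}
Let $W(X)=\mathcal{H}(X\otimes n)$, which is an even function. Then $Y=\nabla W(X)$, and we define
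\begin{equation}
P(X)=X\cdot Y(X)-W(X).
\end{equation}
For purely electric or purely magnetic solutions we keep only the nonzero component, so that $X,Y\in\mathbb{R}$. The pressure is $-W/4\pi$ along $n$ and $P/4\pi$ across it. The field equations read
\begin{gather}
\nabla\cdot\bX=0,\qquad \nabla\times(N\bY)=0,\qquad R=4W,\qquad \nabla^2N=2NP,\label{field}\\
\Theta_{ij}\equiv R_{ij}-\frac{\nabla_i\nabla_jN}{N}+\frac{\nabla^2N}{N}\gamma_{ij}=2\,(X\cdot Y)\,(\gamma_{ij}-n_in_j),\label{Theta}
\end{gather}
where $R_{ij}$ and $R$ are the curvatures of $\gamma$. We assume $\bX=O(|x|^{-2})$ and $\bY=O(|x|^{-1-\epsilon})$. The charges $q$ are defined by $\oint_S\bX\cdot\nu\,dA=4\pi q$ for any $S$ enclosing the horizon.

We consider two conditions on the theory.
\begin{itemize}
\item[(H1)] The field $X$ takes values in an open convex set $\K=-\K$ on which $W$ is $C^1$ and strictly convex, and $W(0)=0$.
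\item[(H2)] For each nonzero $Z\in\K$ there is a matrix $\Lambda(Z)$ such that
\begin{equation}
P(X)-P(Z)\leq Y(X)\cdot\Lambda(Z)(X-Z)\qquad\text{for all }X\in\K .
\label{H2}
\end{equation}
\end{itemize}
Simple criteria for (H2) are given in Section~\ref{sec:5}. Under (H1), for $X\neq0$ the numbers $W$, $P$ and $X\cdot Y$ are positive, and $W(tX)$ and $P(tX)$ increase strictly with $t\geq0$. In particular $\Theta\geq0$, which is the null energy condition.

For a function $F$ on $\K$ we define
\begin{equation}
I[F]=\frac{1}{4\pi}\int_\Sigma N F(X)\,dV,\qquad I_0[F]=\int_{r_h}^\infty F(q/r^2)\,r^2dr .
\end{equation}
The trace of the energy-momentum tensor is $T=(P-W)/2\pi$. Without any symmetry we can therefore set
\begin{equation}
\Delta=-\int_\Sigma N\,T\,dV=2I[W]-2I[P].
\label{Delta}
\end{equation}
The spherical solution with mass $M$ and charges $q$ is
\begin{equation}
\begin{gathered}
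N^2=1-\frac{2m(r)}{r},\qquad \gamma=\frac{dr^2}{N^2}+r^2d\Omega^2,\qquad \bX=\frac{q}{r^2}\otimes\nu,\\
m(r)=M-\int_r^\infty W(q/s^2)\,s^2ds .
\end{gathered}
\label{sph}
\end{equation}
For this solution $I=I_0$ and $(rm)''=2r^2(W-P)$, so Eq.~(\ref{Delta}) reduces to the $\Delta$ of Eq.~(\ref{old}).

\begin{theorem}
\label{th1}
If (H1) and (H2) hold, every static black hole is the exterior of the solution~(\ref{sph}). In particular it is determined by $M$ and $q$, and
\begin{equation}
E(S_h)-E(\infty)=M_H-\Delta .
\label{main}
\end{equation}
\end{theorem}

\begin{theorem}
\label{th2}
If only (H1) is assumed, every static black hole satisfies
\begin{equation}
r_h-M\leq M_H-\Delta ,
\label{ineq}
\end{equation}
with equality if and only if it is the exterior of the solution~(\ref{sph}).
\end{theorem}

\section{Bounds for the Komar Charge and the Energy}
\label{sec:3}

\subsection{Consequences of the null energy condition}

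In this subsection the matter is arbitrary, provided that $\Theta\geq0$. Let a surface move with normal speed $N$, that is, through parallel surfaces of the optical metric $\gamma/N^2$. We have $\partial_\tau k=-\nabla_S^2N-N(k_{ab}k^{ab}+\Ric(\nu,\nu))$ and $\partial_\tau N=N\partial_\nu N$. Together with $\nabla_S^2N=\nabla^2N-\nu^i\nu^j\nabla_i\nabla_jN-k\,\partial_\nu N$ these give the Raychaudhuri equation
\begin{equation}
\partial_\tau(k/N)=-k_{ab}k^{ab}-\Theta(\nu,\nu)\leq0 .
\label{Ray}
\end{equation}

Consider a region surrounding the black hole. Let $A$ be the area of its outer boundary, and let $V=\int N\,dV$ be its weighted volume. Suppose that $k=\mu N$, with $\mu$ constant, on a closed part $S$ of that boundary lying in the interior of $\Sigma$. When $S$ moves as above, $\partial_\tau V=\oint N^2$ and $\partial_\tau A=\oint (k/N)N^2$. At $\tau=0$ we thus have $dA/dV=\mu$ and, by Eq.~(\ref{Ray}) and the Cauchy-Schwarz inequality,
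\begin{equation}
\frac{d^2A}{dV^2}=-\frac{\oint N^2\,(k_{ab}k^{ab}+\Theta(\nu,\nu))}{(\oint N^2)^2}
\leq-\frac{\mu^2}{2}\frac{\oint N^4}{(\oint N^2)^2}\leq-\frac{\mu^2}{2A}.
\label{concave}
\end{equation}
Equivalently, $d^2(A^{3/2})/dV^2\leq0$. If $\mu\neq0$, equality requires that $S$ be umbilic and that $N$ be constant on it.

We shall use the inequality of Borghini and Fogagnolo~\cite{BoFo}. If a smooth surface of area $A=4\pi r^2$ bounds, together with $S_h$, a compact region of weighted volume $V$, then
\begin{equation}
A^{3/2}-|S_h|^{3/2}\geq6\sqrt{\pi}\,V,\qquad\text{that is,}\qquad r^3\geq r_h^3+\frac{3V}{4\pi}.
\label{iso}
\end{equation}
The Appendix derives this from Eq.~(\ref{concave}). Its infinitesimal form bounds the Komar charge.

\begin{proposition}
\label{p1}
A static black hole obeying the null energy condition satisfies
\begin{equation}
M_H\leq\frac{r_h}{2}-r_h\oint_{S_h}\rho\,dA .
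\label{kappa}
\end{equation}
\end{proposition}

\begin{proof}
On $S_h$ the Gauss equation and $R=16\pi\rho$ give $-\Ric(\nu,\nu)=K-8\pi\rho$, where $K$ is the Gauss curvature. For the surface at a small distance $\ell$ from $S_h$,
\[
A=|S_h|+\frac{\ell^2}{2}\oint_{S_h}(K-8\pi\rho)\,dA+O(\ell^3),\qquad V=\frac{\ell^2}{2}\,\kappa|S_h|+O(\ell^3).
\]
At order $\ell^2$, Eq.~(\ref{iso}) becomes $\oint(K-8\pi\rho)\,dA\geq8\pi\kappa r_h$. Since $S_h$ is connected, $\oint K\,dA\leq4\pi$.
\end{proof}

For $\rho\geq0$ this gives $\kappa\leq1/(2r_h)$. That bound was proved in spherical symmetry, and conjectured more generally, by Visser~\cite{Visser} and Hayward~\cite{Hayward}.

\subsection{Lower bound for the mass}

From now on we assume (H1). Let $S$ be the horizon or a $C^1$ surface enclosing it. The mean value of $\bX\cdot\nu=(n\cdot\nu)X$ on $S$ is $q/r^2$, which therefore lies in $\K$. Since $W(X)\geq W((n\cdot\nu)X)$, Jensen's inequality gives
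\begin{equation}
\oint_S W\,dA\geq4\pi r^2\,W(q/r^2).
\label{Jensen}
\end{equation}

\begin{proposition}
\label{p2}
$\Sigma$ is diffeomorphic to $\mathbb{R}^3$ minus an open ball, and
\begin{equation}
M\geq\frac{r_h}{2}+I_0[W].
\label{Penrose}
\end{equation}
\end{proposition}

\begin{proof}
We first recall the usual focusing argument, which shows that $S_h$ is the only compact connected immersed minimal surface. Another one, $S_1$, could not touch $S_h$, by the maximum principle. Surround it by a large coordinate sphere $S_2$ with $k>0$. The horizon is at infinite optical distance, so there is a shortest optical geodesic from $S_1$ to $S_2$. At its midpoint the optical parallels of the two surfaces are smooth and tangent. Let their mean curvatures in the direction of $S_2$ be $k_1$ and $k_2$. Eq.~(\ref{Ray}) gives $k_1\leq0<k_2$. But the sum of the distances to $S_1$ and $S_2$ has a minimum at the midpoint, which requires $k_1\geq k_2$. This is a contradiction.

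Thus $\Sigma$ is an exterior region in the sense of Ref.~\cite{HI}, with connected boundary and $R\geq0$. We use the following results of that paper (Lemmas 1.6, 4.1, 4.2 and 7.4, and Formula 5.8). The manifold has the stated topology. The weak inverse mean curvature flow from $S_h$ has connected $C^{1,\alpha}$ leaves $S_t$, which enclose $S_h$ and have areal radius $r=r_he^{t/2}$. The Hawking mass of the leaves starts at $r_h/2$, has a limit not exceeding $M$, and increases by at least $\int dt\,(r/32\pi)\oint_{S_t}R\,dA$. Inserting $R=4W$ and Eq.~(\ref{Jensen}), with $dt=2\,dr/r$, gives Eq.~(\ref{Penrose}).
\end{proof}

In particular $I_0[W]$ is finite. As $W(q/r^2)$ is monotonic, $r^3W(q/r^2)\to0$ at infinity. Integrating $\frac{d}{dr}\,[r^3W(q/r^2)]=r^2(W-2P)$ then yields
\begin{equation}
2I_0[P]=I_0[W]+r_h^3\,W(q/r_h^2).
\label{parts}
\end{equation}

\subsection{Upper bound for the electromagnetic terms}

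\begin{proposition}
\label{p3}
We have $I[W]\leq I_0[W]$. If (H2) holds, then also $I[P]\leq I_0[P]$.
\end{proposition}

\begin{proof}
Since $\Sigma$ is simply connected, $N\bY=-\nabla\Phi$ for potentials $\Phi$ which vanish at infinity. They take constant values $\Phi_H$ on $S_h$, where $N=0$. Put $u=q\cdot\Phi$ and $u_H=q\cdot\Phi_H$. The field equations give
\begin{equation}
\nabla\cdot(\Phi\cdot\bX)=-N\,X\cdot Y,\qquad\text{and hence}\qquad \int_\Sigma N\,X\cdot Y\,dV=4\pi u_H .
\label{energy}
\end{equation}
If $q=0$, then $X$ vanishes identically and there is nothing to prove. So let $q\neq0$, which implies $u_H>0$.

\emph{The level sets.} The regular values of $u$ in $(0,u_H)$ form an open set, which has full measure by Sard's theorem. Let $c$ be one of them and let $S_c=\{u=c\}$, a compact surface. On it $\nabla u=-N(q\cdot Y)\,n\neq0$. Hence $n$ is normal to $S_c$, and $\Phi$ is constant on each component.

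Each component either bounds a compact region in the interior or encloses the horizon. In the first case, integrating the first of Eqs.~(\ref{energy}) over that region gives $\int N\,X\cdot Y\,dV=0$, because the total flux of $\bX$ out of it is zero. Then $X=0$ in the region, contradicting $\nabla u\neq0$. If two components enclosed the horizon, the same integral over the region between them would equal $4\pi(c-c)=0$, with the same contradiction. So $S_c$ is connected and encloses the horizon, and the region inside it is $\{u>c\}$.

We choose $n=\nu$ on $S_c$, so that $|\nabla u|=N\,q\cdot Y$. Nearby level sets have the same properties, so $\Phi$ is locally a function of $u$. With $e=d\Phi/du$ we obtain
\begin{equation}
\frac{Y}{q\cdot Y}=e(c)\quad\text{on }S_c,\qquad q\cdot e=1,\qquad \oint_{S_c}X\,dA=4\pi q .
\label{level}
\end{equation}

Let $U$ be the union of these regular level sets. For continuous $F\geq0$ the coarea formula gives
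\begin{equation}
\int_U N F(X)\,dV=\int_0^{u_H}dc\oint_{S_c}\frac{F(X)}{q\cdot Y}\,dA .
\label{coarea}
\end{equation}
For $F=X\cdot Y$ the right side equals $4\pi u_H$, by Eq.~(\ref{level}). Comparison with Eq.~(\ref{energy}) shows that $X=0$ almost everywhere outside $U$. Thus the left side of Eq.~(\ref{coarea}) equals $4\pi I[F]$ whenever $F(0)=0$.

\emph{The comparison.} Let $F$ be $W$ or $P$. In both cases
\begin{equation}
F(X)\leq F(Z)+Y(X)\cdot\Lambda(Z)(X-Z).
\label{point}
\end{equation}
For $W$ this is convexity, with $\Lambda=1$, and for $P$ it is (H2). Take $Z=q/r(c)^2$, where $r(c)$ is the areal radius of $S_c$. Divide Eq.~(\ref{point}) by $q\cdot Y$ and integrate over $S_c$. By Eq.~(\ref{level}) the last term contributes $e\cdot\Lambda\oint(X-Z)\,dA=0$. Therefore
\begin{equation}
\oint_{S_c}\frac{F(X)}{q\cdot Y}\,dA\leq F\big(q/r(c)^2\big)\oint_{S_c}\frac{dA}{q\cdot Y}.
\label{mean}
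\end{equation}
Define a decreasing function $\bar r(c)\geq r_h$ by
\[
\frac{4\pi}{3}\,(\bar r^3-r_h^3)=\int_{\{u>c\}}N\,dV .
\]
At regular values it is smooth, and $-4\pi\bar r^2\bar r'=\oint_{S_c}dA/(q\cdot Y)$. Eq.~(\ref{iso}) says that $r(c)\geq\bar r(c)$. Since $F(tq)$ increases with $t$, Eqs.~(\ref{coarea}) and (\ref{mean}) give
\begin{equation}
I[F]\leq\int F(q/r^2)\,\bar r^2|\bar r'|\,dc\leq\int F(q/\bar r^2)\,\bar r^2|\bar r'|\,dc\leq I_0[F].
\label{chain}
\end{equation}
The last step holds because $\bar r$ maps the intervals of regular values to disjoint intervals of $[r_h,\infty)$.
\end{proof}

\section{The Identity without Spherical Symmetry}
\label{sec:4}

Integrating the last of Eqs.~(\ref{field}) gives the Komar formula
\begin{equation}
M=M_H+2I[P].
\label{KomarM}
\end{equation}
Together with Eq.~(\ref{Delta}), it shows that
\begin{equation}
M_H-\Delta-(r_h-M)=2\Big(M-\frac{r_h}{2}-I_0[W]\Big)+2\big(I_0[W]-I[W]\big).
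\label{defect}
\end{equation}
Both terms on the right are nonnegative, by Propositions~\ref{p2} and~\ref{p3}. This proves the inequality~(\ref{ineq}). Both vanish for the solution~(\ref{sph}).

Now assume (H2) as well. We bound $M_H$ by Eqs.~(\ref{kappa}) and (\ref{Jensen}), and $I[P]$ by Proposition~\ref{p3}. With Eq.~(\ref{parts}), the Komar formula becomes
\begin{equation}
M\leq\frac{r_h}{2}-r_h^3\,W(q/r_h^2)+2I_0[P]=\frac{r_h}{2}+I_0[W].
\label{reverse}
\end{equation}
This is the exact reverse of Eq.~(\ref{Penrose}). Hence both are equalities, and $I[P]=I_0[P]$.

The remaining claims of both theorems are therefore contained in the next statement. Once it is proved, the horizon is round, so $E(S_h)=r_h$ and Eq.~(\ref{main}) follows from Eq.~(\ref{defect}).

\begin{proposition}
Suppose that $M=r_h/2+I_0[W]$. Suppose also that $I[W]=I_0[W]$, or that (H2) holds and $I[P]=I_0[P]$. Then the black hole is the exterior of the solution~(\ref{sph}).
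\end{proposition}

\begin{proof}
If $q=0$ the electromagnetic field vanishes, and the vacuum uniqueness theorem~\cite{BMuA} gives the Schwarzschild solution. Let $q\neq0$. Every step in Eq.~(\ref{chain}) is an equality. Hence $r(c)=\bar r(c)$ at all regular values, and these radii fill $(r_h,\infty)$ up to a null set.

Each regular $S_c$ then minimizes $A^{3/2}-6\sqrt{\pi}\,V$, by Eq.~(\ref{iso}). The first variation gives $k=2N/r$. The second variation is nonnegative, so equality holds in Eq.~(\ref{concave}). Thus $S_c$ is umbilic, and $N$ and $k$ are constant on it.

For a tangent vector $v$, the Codazzi equation now gives $\Ric(\nu,v)=0$, while Eq.~(\ref{Theta}) gives $\Theta(\nu,v)=0$. It follows that $v(\partial_\nu N)=\nu^iv^j\nabla_i\nabla_jN=0$. So $\partial_\nu N$ is constant on $S_c$, and it is positive because $\nabla^2N\geq0$ and $\kappa>0$. Since $N$ is locally a function of $u$, also $|\nabla u|$ is constant on $S_c$. Then so is $Y=e\,|\nabla u|/N$, and so is $X$, because $\nabla W$ is injective. We conclude that
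\begin{equation}
X=q/r^2,\qquad |\nabla u|=N\,q\cdot Y(q/\bar r^2)\qquad\text{on }S_c .
\label{radial}
\end{equation}

Let $O=\{c_1<u<c_2\}$ with $0<c_1<c_2<u_H$. By Eq.~(\ref{radial}), $|\nabla u|$ is at least some $\delta>0$ on the regular level sets in $O$. Every noncritical point is a limit of points of such level sets, so $|\nabla u|$ takes no value in $(0,\delta)$ on $O$. A component of $O$ containing a critical point would then consist of critical points, and $u$ would be constant on it. It would be open and closed in $\Sigma$, which is impossible. Hence all values in $(0,u_H)$ are regular.

We may thus use $r\in(r_h,\infty)$ as a coordinate on $U$. The equality $r=\bar r$ gives $|\nabla r|=N$, and $k_{ab}$ is $N/r$ times the induced metric. Therefore
\[
\gamma=\frac{dr^2}{N(r)^2}+r^2\omega
\]
for a fixed metric $\omega$ on a closed orientable surface. As $N$ is bounded, the leaves go to infinity as $r\to\infty$, and $N(r)\to1$. The equation $R=4W$ reads
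\[
K_\omega=(rN^2)'+2r^2W(q/r^2).
\]
So the Gauss curvature $K_\omega$ is constant. Integrating in $r$ and letting $r\to\infty$ shows that $K_\omega=1$. Hence $\omega=d\Omega^2$ and $N^2=1-2m/r$ with $m'=r^2W(q/r^2)$.

The Komar charge of a leaf is $m-rm'$ and tends to $M$, so $m(\infty)=M$. Finally $m(r_h)=M-I_0[W]=r_h/2$. Thus $N\to0$ as $r\to r_h$, the leaves approach $S_h$, and $U$ is the whole interior of $\Sigma$.
\end{proof}

\section{Cases Covered by the Uniqueness Theorem}
\label{sec:5}

\subsection{Theories with $W=w(|X|)$}

This form includes purely electric solutions, purely magnetic solutions, and dyons of duality invariant theories. Let $\K=\{|X|<x_*\}$ with $x_*\leq\infty$. Suppose that $w(0)=w'(0)=0$ and that $w''>0$ on $(0,x_*)$, so that (H1) holds. Define
\begin{equation}
\sigma(x)=\frac{w'(x)}{x\,w''(x)},
\end{equation}
which is $d\ln|\mathbf{D}|/d\ln|\mathbf{E}|$ in the electric case. Then \emph{(H2) holds if $\sigma(x)+x/x_*$ is nondecreasing}, and in particular if $\sigma$ is nondecreasing.

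To see this, put $x=|X|$, $z=|Z|$, $p=xw'-w$ and $\Lambda=1/\sigma(z)$. Since $Y\cdot(X-Z)\geq w'(x)(x-z)$, it suffices to show that
\[
G(x)=\frac{w'(x)(x-z)}{\sigma(z)}-p(x)+p(z)\geq0 .
\]
We have $G(z)=0$ and
\[
G'(x)=\frac{x\,w''(x)}{\sigma(z)}\Big[\sigma(x)-\sigma(z)+\frac{x-z}{x}\Big].
\]
Because $x<x_*$, the bracket has the sign of $x-z$ or vanishes. Hence $G\geq0$.

For Born-Infeld theory~\cite{BI},
\begin{equation}
w=b^2\big(\sqrt{1+x^2/b^2}-1\big),\qquad \sigma=1+x^2/b^2 .
\end{equation}
Theorem~\ref{th1} therefore holds with $\K=\mathbb{R}^2$, with no restriction on the charges or the field strength. Here $W-P=W^2/(b^2+W)$. So $E(S_h)-E(\infty)<M_H$ for every charged static Born-Infeld black hole.

For ModMax theory~\cite{ModMax}, $w$ is a multiple of $x^2$ and $\sigma=1$. Here $\Delta=0$, so the original identity of Bose and Dadhich holds although the theory is nonlinear.

For electric solutions, suppose that $|\mathbf{D}|=\sum_j c_j|\mathbf{E}|^j$ with $j>0$ and $c_j\geq0$. Then $d\sigma/d\ln|\mathbf{E}|$ is the variance of $j$ with weights $c_j|\mathbf{E}|^j$, so $\sigma$ is nondecreasing. This covers the logarithmic~\cite{Soleng} and exponential~\cite{Hendi} theories, and the quartic Euler-Heisenberg Lagrangian, at all field strengths.

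\subsection{Regular black holes}

The main example of Ref.~\cite{Balart} is the electric solution of Ay\'on-Beato and Garc\'{\i}a~\cite{ABG}, or its magnetic version due to Bronnikov~\cite{Bronnikov}. Its mass function is $m=M[1-\tanh(q^2/2Mr)]$, and it arises from
\begin{equation}
w=\frac{x^2}{2\cosh^2y},\qquad y=a\sqrt{x},
\end{equation}
when the constant $a$ of the theory equals $|q|^{3/2}/2M$. With $t=y\tanh y$ we find $w'=x(1-t/2)/\cosh^2y$ and
\[
\frac1\sigma=1-t-\frac{t+y^2/\cosh^2y}{4-2t}=\frac{4-7t+3t^2-y^2}{4-2t}.
\]
For $y<4/5$ we have $\tanh y<2/3$ and $t<8/15$. Both $t$ and $y/\cosh y$ increase in this range, so the first expression is decreasing. The second is positive, since $4-7t+3t^2>1$. Thus (H1) and (H2) hold on $\K=\{y<4/5\}$.

For the regular solution $y=q^2/2Mr$, and the event horizon is at the smallest root of $y(1-\tanh y)=q^2/4M^2$. The left side has its only maximum where $y(1+\tanh y)=1$, which is below $y=2/3$. So the exterior of every one of these black holes has $y<2/3$. Each nonextremal one is therefore the only static black hole of its theory with the same mass and charge and with field in $\K$. Moreover $W-P=t\,w>0$, which confirms analytically the inequality $E(r_h)-E(\infty)<M_H$ found numerically in Ref.~\cite{Balart}.

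\subsection{General theories with a Maxwell limit}

Let $W$ be any even $C^3$ function with $W(0)=0$ and unit Hessian at the origin. No duality invariance is assumed, and both charges may be present. Then \emph{(H1) and (H2) hold on $\K=\{|X|<x_*\}$ whenever}
\begin{equation}
\eta\equiv x_*\sup_{\K}\|W'''\|\leq\frac15 ,
\end{equation}
where primes now denote derivatives with respect to $X$.

Indeed $\|W''-1\|\leq\eta$, which gives (H1). Also $\nabla P(Z)=W''(Z)Z$ differs from $Y(Z)$ by at most $\eta|Z|/2$, and $|Y(Z)|\geq(1-\eta/2)|Z|$. So the matrix
\[
\Lambda=1+\frac{Y(Z)\,[\nabla P(Z)-Y(Z)]^{\mathsf T}}{|Y(Z)|^2}
\]
satisfies $\Lambda^{\mathsf T}Y(Z)=\nabla P(Z)$ and $\|\Lambda-1\|\leq\eta$. The function $Y(X)\cdot\Lambda(X-Z)-P(X)+P(Z)$ then vanishes at $X=Z$ together with its gradient. Its Hessian is
\[
W''+W''(\Lambda-1)+(\Lambda-1)^{\mathsf T}W''+W'''\big[(\Lambda-1)(X-Z)-Z\big]\geq1-4\eta-4\eta^2>0 .
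\]
The function is thus nonnegative on $\K$, which is Eq.~(\ref{H2}). The restriction concerns only the electromagnetic field strength. The metric is not assumed to be close to a spherical one.

\section{Conclusion}
\label{sec:6}

We have shown that the relation
\[
E(S_h)-E(\infty)=M_H+\int_\Sigma N\,T\,dV
\]
does not need spherical symmetry as a hypothesis. In the theories satisfying (H1) and (H2) it holds for every static black hole with a connected nondegenerate horizon, because staticity already forces the solution to be spherical.

With convexity alone, the relation for the areal radius becomes an inequality, and equality characterizes the spherical solutions. If in addition $T\leq0$, then $r_h-M\leq M_H$. This extends the sign result of Ref.~\cite{BP} to static black holes of arbitrary shape.

The arguments do not cover rotating, degenerate or disconnected horizons. Some restriction of this kind is necessary, as the Majumdar-Papapetrou solutions show already in Maxwell theory. We do not know whether (H2) can be dropped from Theorem~\ref{th1}. By Theorem~\ref{th2}, a counterexample would have to make the inequality~(\ref{ineq}) strict.

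\appendix
\section*{Appendix: Proof of the Relation~(\ref{iso})}

The inequality is due to Borghini and Fogagnolo~\cite{BoFo}, who obtain it in greater generality from a Willmore-type inequality. We give a direct proof for our setting, based on the concavity method of Bavard and Pansu~\cite{BaPa}.

Fix $\beta<6\sqrt{\pi}$ and a smooth function $\psi$ on $[0,\infty)$ with $\psi(0)=0$, $0<\psi'<\beta$ and $\psi''>0$. Extend $\Sigma$ by a thin collar behind $S_h$. Consider the sets $\Omega$ of finite volume and finite perimeter which contain the collar. Let $A$ be the perimeter of $\Omega$, not counting the inner edge of the collar, and let $V=\int_{\Omega\cap\Sigma}N\,dV$. We minimize
\[
J(\Omega)=A^{3/2}-\psi(V).
\]

\emph{Existence.} Given $\delta>0$, the Euclidean isoperimetric inequality holds up to a factor $1+\delta$ outside a large coordinate sphere. Cutting $\Omega$ along that sphere gives
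\[
6\sqrt{\pi}\,V\leq C+(1+\delta)(A+C)^{3/2},
\]
with $C$ independent of $\Omega$. Since $\beta<6\sqrt{\pi}$, it follows that $J$ is bounded below, and that $A$ and $V$ are bounded along a minimizing sequence $\Omega_j$. A subsequence converges locally to a set $\Omega$, with $V(\Omega_j)\to V(\Omega)+V_\infty$ for some $V_\infty\geq0$.

By the coarea formula we can cut the $\Omega_j$ along larger and larger spheres so that the area of the cut tends to zero and the outer parts carry the volume $V_\infty$. Lower semicontinuity for the inner parts and the Euclidean inequality for the outer parts give
\[
\liminf A(\Omega_j)\geq A(\Omega)+(6\sqrt{\pi}\,V_\infty)^{2/3}.
\]
Hence $\inf J\geq J(\Omega)+(6\sqrt{\pi}-\beta)V_\infty$, and $\Omega$ is a minimizer.

\emph{Regularity.} Since $\psi'$ is bounded and $A(\Omega)>0$, the set $\Omega$ minimizes perimeter up to an error proportional to the volume changed, with a smooth obstacle. The regularity theory for such sets (Ref.~\cite{Maggi}, Part III, and Ref.~\cite{HI}, Theorem 1.3) shows that $\partial\Omega$ is a $C^{1,\alpha}$ surface. It obeys uniform density bounds and has finite area, so it is compact. Away from $S_h$ it is smooth and satisfies $k=\mu N$, with $\mu=2\psi'(V)/(3\sqrt A)>0$.

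Near a point of contact with $S_h$, the surface is the graph of a function $v\geq0$ over $S_h$. Outward variations are always allowed, so $k\geq\mu N\geq0$ in the weak sense. As $S_h$ is minimal, $v$ is a nonnegative supersolution of a linear elliptic equation with bounded coefficients. The strong maximum principle gives $v\equiv0$. Thus $\partial\Omega$ consists of a smooth closed surface $S$ in the interior of $\Sigma$, possibly empty, and possibly of $S_h$ itself.

\emph{Second variation.} If $S$ were not empty, we could move it with normal speed $N$. Eq.~(\ref{concave}) would then give $d^2J/dV^2\leq-\psi''<0$, which is impossible at a minimum. So $\partial\Omega=S_h$ and $\min J=|S_h|^{3/2}$. Every competitor therefore satisfies
\[
A^{3/2}-|S_h|^{3/2}\geq\psi(V).
\]
For a given $V$ we can choose $\beta$ and $\psi$ so that $\psi(V)$ is arbitrarily close to $6\sqrt{\pi}\,V$. This proves Eq.~(\ref{iso}).

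\end{document}
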